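\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ma}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An elementary proof of the sharp asymptotics for\\ cancellative and union-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Write $C_t(n,r)$ and $U_t(n,r)$ for the largest sizes of a $t$-cancellative and of a $t$-union-free $r$-graph on $n$ vertices. Liu, Shangguan, and Zhang proved that for all $t,k\ge2$,
\[
\lim_{n\to\infty}\frac{C_{2(t-1)}(n,tk)}{n^k}=\lim_{n\to\infty}\frac{U_{t+1}(n,tk)}{n^k}=\frac{1}{k!}\cdot\frac{1}{\binom{tk-1}{k-1}}.
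\]
Their lower bounds depend on the conflict-free matching theorem of Delcourt and Postle and of Glock, Joos, Kim, K\"uhn, and Lichev. We give a short proof of the full result that quotes nothing beyond Chebyshev's inequality. The packing needed for the lower bounds is built in a constant number of random rounds that ignore the forbidden configurations, which are rare enough to be deleted at the end. Both upper bounds follow from one averaging argument.
\end{abstract}

\section{Introduction}

\noindent A Tur\'an-type problem asks how many edges an $r$-uniform hypergraph ($r$-graph) on $n$ vertices can have if certain configurations are forbidden. When the answer has order $n^\alpha$ with $\alpha<r$, one may go on to ask whether its ratio to $n^\alpha$ converges. The limit, called the {\it degenerate Tur\'an density}, is known for rather few problems. The model result is R\"odl's theorem \cite{Rodl} on nearly perfect packings, and later results tend to require packings with more and more additional properties.

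This paper concerns two such problems. We say that an $r$-graph $\ma H$ is
\begin{itemize}
\item {\it $t$-cancellative}, if it has no $t+2$ distinct edges $A_1,\ldots,A_t,B,C$ with $(\cup_{i=1}^tA_i)\cup B=(\cup_{i=1}^tA_i)\cup C$, or equivalently, with the symmetric difference $B\Delta C$ contained in $\cup_{i=1}^tA_i$;
\item {\it $t$-union-free}, if different subfamilies of size at most $t$ always have different unions.
\end{itemize}
The largest sizes of such $r$-graphs on $n$ vertices are denoted by $C_t(n,r)$ and $U_t(n,r)$.

\subsection{Cancellative $r$-graphs}

\noindent F\"uredi \cite{Furedi} proved that $C_2(n,2k)\le\binom nk/\binom{2k-1}{k-1}$, and matched this bound asymptotically for $k=2$. Shangguan and Tamo \cite{ST} showed that $C_{2(t-1)}(n,tk)$ has order $n^k$ for all $t,k\ge2$. The leading constant was found by Liu, Shangguan, and Zhang.

\begin{theorem}[\cite{LSZ}]\label{thm:canc}
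If $t,k\ge2$ are integers, then
\[
\lim_{n\to\infty}\frac{C_{2(t-1)}(n,tk)}{n^k}=\frac{1}{k!}\cdot\frac{1}{\binom{tk-1}{k-1}}.
\]
\end{theorem}

\subsection{Union-free $r$-graphs}

\noindent Union-free families go back to Kautz and Singleton \cite{KS}. A $(t+1)$-union-free hypergraph is {\it $t$-cover-free}, meaning that no edge lies in the union of at most $t$ others. Results on cover-free families \cite{EFF,FF} therefore give $U_{t+1}(n,tk)\le(1+o(1))\binom nk/\binom{tk-1}{k-1}$. Shangguan and Tamo \cite{ST} showed that this bound has the right order, and Liu, Shangguan, and Zhang showed that it has the right constant.

\begin{theorem}[\cite{LSZ}]\label{thm:uf}
If $t,k\ge2$ are integers, then
\[
\lim_{n\to\infty}\frac{U_{t+1}(n,tk)}{n^k}=\frac{1}{k!}\cdot\frac{1}{\binom{tk-1}{k-1}}.
\]
\end{theorem}

The preprint \cite{LSZ} has since been expanded into two papers \cite{LSZ-uf,LSZ-canc}. In all three, the lower bounds rest on a locally sparse induced packing. Its existence is deduced from the deep conflict-free matching theorem \cite{DP,GJKKL}, together with a concentration argument that verifies the hypotheses. The upper bound in Theorem~\ref{thm:canc} is obtained in \cite{LSZ,LSZ-canc} from Kleitman's case of the Erd\H{o}s Matching Conjecture and a double count of pairs of $k$-sets. Our purpose is to prove both theorems without any of these tools.

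\paragraph{Overview of the proof.} For the lower bounds we keep the construction of \cite{LSZ}, which extends F\"uredi's construction for $t=k=2$. It places copies of a fixed $tk$-graph, each edge of which has a vertex of degree one, on a locally sparse induced packing.

The main simplification is that local sparsity need not be enforced while the packing is being built. We choose the packing from a random pool of only $O(n^k)$ copies. In expectation the entire pool contains $O(n^{k-1})$ forbidden configurations, so destroying all of them costs a negligible amount. This is the deletion argument of Brown, Erd\H{o}s, and S\'os \cite{BES}, and it also supplies the fixed $tk$-graph. Combining random sampling and deletion with a semi-random method is a familiar idea; see \cite{DLR,DP}.

To find a nearly perfect packing in the pool we use R\"odl's nibble \cite{Rodl} (see also \cite[Section 4.7]{AS}), with a random set reserved for the non-edges as in \cite{LSZ}. As in Spencer's analysis of greedy packing \cite{Spencer}, the duration of the process stays fixed as $n\to\infty$. We track a single property, namely that any bounded number of $k$-sets behave asymptotically independently. One variance computation shows that a round preserves it.

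For the upper bounds we adapt the counting of own subsets by Erd\H{o}s, Frankl, and F\"uredi \cite{EFF}. We let an edge claim certain shared $k$-sets as well as its own ones. An observation from \cite{LSZ} shows that no $k$-set is claimed twice, and the bounds follow at once.

\paragraph{Organization.} Section~\ref{sec:defs} states three lemmas, which are proved in Section~\ref{sec:lemmas}. Sections~\ref{sec:canc} and~\ref{sec:uf} deduce the two theorems, and Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Definitions and lemmas}\label{sec:defs}

\noindent The integers $t,k\ge2$ are fixed. Asymptotic notation refers to $n\to\infty$, and implied constants may depend on all parameters other than $n$. We write $[n]=\{1,\ldots,n\}$, and $\binom Vk$ for the set of $k$-subsets of $V$. The {\it $k$-shadow} of a hypergraph $\ma F$ is the $k$-graph $\cup_{F\in\ma F}\binom Fk$ on the same vertex set.

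The {\it excess} of a list of finite sets is
\[
f(X_1,\ldots,X_\ell)=\sum_{i=1}^\ell|X_i|-\Big|\bigcup_{i=1}^\ell X_i\Big|.
\]
A vertex lying in $j\ge1$ of the sets contributes $j-1$ to the excess. In particular, enlarging the sets cannot decrease it.

\begin{definition}[Sparse families]
A family of sets, possibly with repetitions, is $L$-sparse if any $\ell$ of its members have excess at most $(\ell-1)k$, for all $1\le\ell\le L$.
\end{definition}

For $\ell=2$ the condition says that two members share at most $k$ vertices. Our first lemma, which will be used twice, shows that a random family of $O(n^k)$ sets is almost sparse.

\begin{lemma}\label{lem:delete}
Fix $r>k$ and $L\ge2$. Take a list of $r$-subsets of $[n]$ in which each set occurs $O(1)$ times, and select its members independently with probability $p=O(n^{k-r})$. Then the selected family can be made $L$-sparse by deleting $O(n^{k-1})$ members in expectation.
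\end{lemma}

Let $\ma J$ be a $k$-graph on $m$ vertices. A {\it copy} $J$ of $\ma J$ consists of an $m$-set $V(J)\subseteq[n]$ and a family $E(J)\subseteq\binom{V(J)}k$ that together form a $k$-graph isomorphic to $\ma J$. Its set of {\it non-edges} is $\overline E(J)=\binom{V(J)}k\setminus E(J)$. The next statement is the packing lemma of \cite{LSZ}, which we will prove from scratch. The case $L=2$ is due to Frankl and F\"uredi \cite{FF}.

\begin{lemma}\label{lem:pack}
Fix $\ep>0$, $L\ge2$, and a $k$-graph $\ma J$ with $m>k$ vertices and $q\ge1$ edges. For all large $n$ there is a family $\ma P$ of at least $(1-\ep)\binom nk/q$ copies of $\ma J$ such that
\begin{itemize}
\item[{\rm(i)}] no edge of one copy is contained in the vertex set of another;
\item[{\rm(ii)}] the vertex sets of the copies form an $L$-sparse family.
\end{itemize}
\end{lemma}

These two lemmas yield one hypergraph that gives both lower bounds.

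\begin{lemma}\label{lem:H}
Fix $\ep>0$. For all large $n$ there is a $tk$-graph $\ma H$ on $[n]$ with at least $(1-2\ep)\binom nk/\binom{tk-1}{k-1}$ edges, and a partition of its edges into blocks, such that
\begin{itemize}
\item[{\rm(H1)}] every edge has a vertex that lies in no other edge of its block;
\item[{\rm(H2)}] an edge with at least $k$ vertices in the union of a block belongs to that block;
\item[{\rm(H3)}] $\ma H$ is $(2t+2)$-sparse.
\end{itemize}
\end{lemma}

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:delete}}

\noindent If $\ell\le L$ members have excess greater than $(\ell-1)k$, then their union has at most $\ell(r-k)+k-1$ vertices. Hence the list contains $O(n^{\ell(r-k)+k-1})$ such collections. Each is selected with probability $p^\ell=O(n^{-\ell(r-k)})$, so the expected number of selected ones, over all $\ell\le L$, is $O(n^{k-1})$. Delete one member from each. \qed

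\subsection{Proof of Lemma~\ref{lem:pack}}

\noindent By symmetry, every $k$-subset of $[n]$ is an edge of the same number $d=\Theta(n^{m-k})$ of copies. Thus there are $d\binom nk/q$ copies in all. Any $k+1$ given vertices lie in only $O(n^{m-k-1})=O(d/n)$ copies. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
(1-\delta)^2e^{-\delta q}>1-\ep.
\end{equation}

We maintain two disjoint random families $\ma U,\ma R\subseteq\binom{[n]}k$. The sets in $\ma U$ may still be used as edges, and those in $\ma R$ are reserved for non-edges. For a constant $u>0$, call $(\ma U,\ma R)$ {\it $u$-typical} if
\begin{equation}\label{eq:typical}
\Pr[\ma K\subseteq\ma U,\ \ma N\subseteq\ma R]=u^{a}\delta^{b}+o(1)
\end{equation}
for all fixed $a,b\ge0$, uniformly over disjoint families $\ma K,\ma N\subseteq\binom{[n]}k$ with $|\ma K|=a$ and $|\ma N|=b$. This is a property of the distribution of the pair as $n\to\infty$.

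Given a $u$-typical pair, put
\[
\alpha=u^{q-1}\delta^{\binom mk-q}\qquad\text{and}\qquad p=\frac{\delta}{\alpha d}.
\]
Call a copy $J$ {\it available} if $E(J)\subseteq\ma U$ and $\overline E(J)\subseteq\ma R$. A {\it round} consists of the following steps.
\begin{itemize}
\item Select every copy, available or not, with probability $p$, independently of everything else. A copy that is both available and selected is {\it active}.
\item {\it Accept} each active copy that shares no edge with another active copy.
\item Remove the edges of all active copies from $\ma U$, and call the result $\ma U'$.
\end{itemize}

\begin{claim}\label{claim:round}
The pair $(\ma U',\ma R)$ is $ue^{-\delta}$-typical, and the expected number of accepted copies is at least $(\delta ue^{-\delta q}-o(1))\binom nk/q$.
\end{claim}

\begin{proof}
Fix a $k$-set $K$. For each of the $d$ copies $J$ with $K\in E(J)$, let $Y_J$ be the indicator of the event that $E(J)\setminus\{K\}\subseteq\ma U$ and $\overline E(J)\subseteq\ma R$. Let $Z_K=\sum_JY_J$. By \eqref{eq:typical}, $\E[Y_J]=\alpha+o(1)$. All but $O(d^2/n)$ of the pairs $J,J'$ satisfy $V(J)\cap V(J')=K$. For such a pair the two events concern disjoint collections of $k$-sets, so \eqref{eq:typical} gives $\E[Y_JY_{J'}]=\alpha^2+o(1)$. Therefore $Z_K/d$ has mean $\alpha+o(1)$ and variance $o(1)$. By Chebyshev's inequality,
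\begin{equation}\label{eq:Z}
pZ_K\to\delta\quad\text{in probability, uniformly in $K$.}
\end{equation}

Now take $\ma K,\ma N$ as in \eqref{eq:typical}, and let $\ma E$ be the event that $\ma K\subseteq\ma U$ and $\ma N\subseteq\ma R$. On $\ma E$, the variable $Z_K$ counts the available copies having $K$ as an edge, for every $K\in\ma K$. Two distinct $k$-sets lie in $O(d/n)$ common copies. So on $\ma E$ the number of available copies with an edge in $\ma K$ is
\[
Z=\sum_{K\in\ma K}Z_K-O(d/n),
\]
and $\ma K\subseteq\ma U'$ exactly when none of these copies is selected. Since $p=O(1/d)=o(1)$ and $0\le(1-p)^Z\le1$, it follows from \eqref{eq:Z} that
\[
\Pr[\ma K\subseteq\ma U',\ \ma N\subseteq\ma R]=\E\big[\mathbf 1_{\ma E}(1-p)^Z\big]=e^{-\delta a}\Pr[\ma E]+o(1)=(ue^{-\delta})^a\delta^b+o(1),
\]
uniformly in $\ma K$ and $\ma N$. This proves the first assertion.

For the second, fix a copy $J$ and consider the event that $J$ is available and shares no edge with any other active copy. This event is independent of whether $J$ is selected, and it occurs whenever $E(J)\subseteq\ma U'$ and $\overline E(J)\subseteq\ma R$. By the first assertion, $J$ is accepted with probability at least
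\[
p\Big((ue^{-\delta})^q\delta^{\binom mk-q}-o(1)\Big)=\frac{\delta ue^{-\delta q}-o(1)}{d}.
\]
Summing over the $d\binom nk/q$ copies proves the claim.
\end{proof}

To start the process, put each $k$-set into $\ma R$ independently with probability $\delta$, and let $\ma U$ consist of the remaining ones. This pair is $(1-\delta)$-typical. Fix an integer $s$ with $e^{-\delta s}\le\delta$ and perform $s$ rounds, replacing $\ma U$ by $\ma U'$ after each. By Claim~\ref{claim:round}, round $i=0,\ldots,s-1$ starts from a $(1-\delta)e^{-\delta i}$-typical pair. Since
\[
\delta\sum_{i=0}^{s-1}e^{-\delta i}=\frac{\delta(1-e^{-\delta s})}{1-e^{-\delta}}\ge1-\delta,
\]
the expected total number of accepted copies is at least $\big((1-\delta)^2e^{-\delta q}-o(1)\big)\binom nk/q$.

The accepted copies are pairwise edge-disjoint. Their edges lie outside $\ma R$ and their non-edges lie in $\ma R$. Hence an edge of one is neither an edge nor a non-edge of another, which gives (i).

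Finally, the selection probabilities of the $s$ rounds are numbers fixed in advance, each of order $n^{k-m}$. So the events ``$J$ is selected in some round'' are mutually independent and have the same probability $O(n^{k-m})$. By Lemma~\ref{lem:delete}, we can make the vertex sets of all selected copies $L$-sparse by deleting $O(n^{k-1})$ copies in expectation. Let $\ma P$ consist of the accepted copies that are not deleted. Then $\ma P$ satisfies (i) and (ii), and by \eqref{eq:delta} we have $\E|\ma P|\ge(1-\ep)\binom nk/q$ for large $n$. Some outcome is at least this large. \qed

\subsection{Proof of Lemma~\ref{lem:H}}

\noindent Let $L=2t+2$ and $r=tk-1>k$. Select the $r$-subsets of $[N]$ independently with probability $2\ep^{-1}\binom Nk/\binom Nr$. By Lemma~\ref{lem:delete}, for a large enough constant $N$ we obtain an $L$-sparse $r$-graph with at least $\ep^{-1}\binom Nk$ edges. Add a different new vertex to each edge. No excess changes, so the resulting $tk$-graph $\ma F$ is $L$-sparse. An edge of its $k$-shadow $\ma J$ either lies in $[N]$ or contains a new vertex, and thus
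\[
|\ma J|\le\binom Nk+\binom{tk-1}{k-1}|\ma F|\le(1+\ep)\binom{tk-1}{k-1}|\ma F|.
\]

Apply Lemma~\ref{lem:pack} to $\ma J$. For each $J\in\ma P$, place on $V(J)$ a copy of $\ma F$ whose $k$-shadow is $E(J)$. These copies of $\ma F$ are the blocks, and $\ma H$ consists of all their edges. By (i), an edge of one block has fewer than $k$ vertices in the vertex set of any other. So the blocks have no common edges and (H2) holds, while the new vertices give (H1). Also,
\[
|\ma H|=|\ma P||\ma F|\ge\frac{1-\ep}{1+\ep}\cdot\frac{\binom nk}{\binom{tk-1}{k-1}}\ge(1-2\ep)\frac{\binom nk}{\binom{tk-1}{k-1}}.
\]

For (H3), take a family $\ma S$ of $\ell\le L$ edges and split it according to blocks into nonempty parts $\ma S_1,\ldots,\ma S_h$. Let $X_i$ be the union of $\ma S_i$. The sets $X_i$ lie in the vertex sets of distinct members of $\ma P$, so $f(X_1,\ldots,X_h)\le(h-1)k$ by (ii). As $\ma F$ is $L$-sparse,
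\[
f(\ma S)=\sum_{i=1}^hf(\ma S_i)+f(X_1,\ldots,X_h)\le(\ell-h)k+(h-1)k=(\ell-1)k,
\]
as required. \qed

\section{Proof of Theorem~\ref{thm:canc}}\label{sec:canc}

\subsection{The lower bound}

\noindent Since $\binom nk=(1+o(1))n^k/k!$ and $\ep$ is arbitrary, it is enough to show that the hypergraph $\ma H$ of Lemma~\ref{lem:H} is $2(t-1)$-cancellative.

\begin{lemma}\label{lem:canc}
If $B,C\in\ma H$ are distinct, then $B\Delta C$ cannot be covered by $2t-2$ or fewer other edges of $\ma H$.
\end{lemma}

\begin{proof}
Suppose that distinct edges $A_1,\ldots,A_h\notin\{B,C\}$ cover $B\Delta C$, where $h\le2t-2$. Every vertex of $B\cup C$ lies in at least two of these $h+2$ edges. By (H3),
\[
2tk-|B\cap C|=|B\cup C|\le f(A_1,\ldots,A_h,B,C)\le(2t-1)k.
\]
Thus $|B\cap C|\ge k$. By (H3) equality holds, and by (H2) the edges $B$ and $C$ are in the same block.

For each $i$, (H3) gives $k+|A_i\cap(B\cup C)|=f(A_i,B,C)\le2k$. So $A_i$ covers at most $k$ of the $(2t-2)k$ vertices of $B\Delta C$. As $h\le2t-2$, every $A_i$ must cover exactly $k$ of them, and (H2) puts it in the block of $B$. Now $B$ is covered by other edges of its own block, contrary to (H1).
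\end{proof}

\subsection{The upper bound}

\noindent The next lemma gives the upper bounds in both theorems.

\begin{lemma}\label{lem:upper}
Let $\ma G\subseteq\binom{[n]}{tk}$ have at least $2t$ edges. If $\ma G$ is $2(t-1)$-cancellative or $(t+1)$-union-free, then $|\ma G|\le\binom nk/\binom{tk-1}{k-1}$.
\end{lemma}

\begin{proof}
Say that an edge $A$ {\it claims} a set $T\in\binom Ak$ if either no other edge contains $T$, or $A\setminus T$ can be covered by at most $t-1$ edges other than $A$.

In any partition of $A$ into $t$ sets of size $k$, some part is claimed by $A$. Indeed, if no part meets the first condition, then each part lies in another edge, so every part meets the second. In a uniformly random ordered partition, each part is uniformly distributed on $\binom Ak$. Hence $A$ claims at least $\frac1t\binom{tk}k=\binom{tk-1}{k-1}$ sets.

It remains to show that no $T$ is claimed by two distinct edges $B$ and $C$. If it were, both would claim it through the second condition. Let $\ma A_B$ and $\ma A_C$ be the corresponding covers of $B\setminus T$ and $C\setminus T$. Then $\ma A_B\cup\{C\}$ covers $B$, so adding $B$ to this family does not change its union. Thus $\ma G$ is not $(t+1)$-union-free. Moreover, $\ma A_B\setminus\{C\}$ covers $B\setminus C$, and $\ma A_C\setminus\{B\}$ covers $C\setminus B$. So $B\Delta C$ is covered by at most $2t-2$ edges other than $B$ and $C$. As $|\ma G|\ge2t$, we can enlarge this cover to exactly $2t-2$ such edges. Thus $\ma G$ is not $2(t-1)$-cancellative either, a contradiction.
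\end{proof}

\section{Proof of Theorem~\ref{thm:uf}}\label{sec:uf}

\noindent In view of Lemma~\ref{lem:upper}, only the following remains to be checked.

\begin{lemma}
The hypergraph $\ma H$ of Lemma~\ref{lem:H} is $t$-cover-free and $(t+1)$-union-free.
\end{lemma}

\begin{proof}
Suppose that an edge $B$ is covered by at most $t$ others. By (H3) each of them meets $B$ in at most $k$ vertices, and hence in exactly $k$. By (H2) they all lie in the block of $B$, contrary to (H1). So $\ma H$ is $t$-cover-free.

Now let $\ma A\ne\ma B$ be families of at most $t+1$ edges with the same union, where $|\ma A|\le|\ma B|$. Some edge of $\ma B$ is not in $\ma A$ but is covered by $\ma A$, so $|\ma A|=|\ma B|=t+1$. Put $b=|\ma B\setminus\ma A|=|\ma A\setminus\ma B|$. If $b=1$, then the $t\le2t-2$ common edges cover the symmetric difference of the other two, contrary to Lemma~\ref{lem:canc}. So $b\ge2$.

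Adding the edges of $\ma B\setminus\ma A$ to $\ma A$ brings in no new vertex. Hence by (H3),
\[
f(\ma A)+btk=f(\ma A\cup\ma B)\le(t+b)k.
\]
Since $b,t\ge2$, this forces $b=t=2$ and $f(\ma A)=0$. The edges of $\ma A$ are therefore pairwise disjoint. An edge of $\ma A\setminus\ma B$ then misses the edge in $\ma A\cap\ma B$, so it is covered by the two edges of $\ma B\setminus\ma A$. This is impossible, because $\ma H$ is $2$-cover-free.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\noindent Lemma~\ref{lem:pack} holds for every fixed $\ma J$ and $L$, so it implies \cite[Lemma 3.1]{LSZ-uf}. That is the packing result with which Liu, Shangguan, and Zhang extend Theorem~\ref{thm:uf} to most uniformities not divisible by $t$. We have not reproved this extension, but the argument of Section~\ref{sec:lemmas} supplies the packing it requires.

Deletion suffices here because the forbidden collections of $\ell$ copies span at most $\ell(m-k)+k-1$ vertices. For approximate Steiner systems of high girth one must also exclude collections on $\ell(m-k)+k$ vertices. The count in Lemma~\ref{lem:delete} then has order $n^k$, the same as the packing itself, and our argument fails. The theorems of \cite{DP,GJKKL} handle that harder situation, which does not arise in Theorems~\ref{thm:canc} and~\ref{thm:uf}.

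\end{document}
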